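\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\htop}{h_{\operatorname{top}}}

\begin{document}

\title{Periods and the entropy of random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-negative real period, in the sense of Kontsevich and Zagier, is the topological entropy of a topologically mixing subshift generated by a primitive random substitution.
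More generally, these entropies include all non-negative elements of a real closed field that is closed under exponentials and logarithms, and that contains the real periods and every number whose $n$th binary digit is computable in time polynomial in $\log n$.
We deduce that it is undecidable whether the entropy of a given primitive random substitution is the logarithm of a Perron number.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}

Positive entropy has been the distinguishing feature of random substitutions ever since Godr\`eche and Luck \cite{GL} proposed them as models of partially disordered quasicrystals.
A random substitution offers each letter finitely many images, and a separate choice is made at every occurrence of that letter.
The resulting words define a subshift, which Rust and Spindeler \cite{RS} call an \emph{RS-subshift}.
Already for the random Fibonacci substitution the entropy is an unfamiliar number, namely $\sum_{i\geq 2}\tau^{-i-2}\log i$, where $\tau$ is the golden mean \cite{GL,Ni}.

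A basic problem for any class of subshifts is to find out which entropies occur in it.
Lind \cite{Li} showed that the entropies of mixing shifts of finite type (SFTs) are the logarithms of Perron numbers, and Hochman and Meyerovitch \cite{HM} showed that in higher dimensions the answer is recursion theoretic.
Gohlke, Rust and Spindeler \cite{GRS} began the study of the set
\[
\boldsymbol H=\{\htop(X_\vartheta)\mid \vartheta \text{ is a primitive random substitution}\}.
\]
By realising every transitive SFT as a primitive RS-subshift, up to conjugacy, they proved that $\boldsymbol H$ contains the logarithms of all Perron numbers, and they closed by asking whether it contains anything else.
Their own examples include $\frac12\log 2$, but this is still the entropy of a transitive SFT.
The substance of the question is whether some arithmetic restriction of Lind's kind survives.
Methods for calculating the entropy have since been developed for compatible, constant length and geometrically compatible random substitutions \cite{Go,Mi,GM}.
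The closed forms that we know from this work are logarithms of algebraic numbers, or else series such as $\sum_n2^{-n}\log n$ whose arithmetic nature appears to be unknown.

Here we show that $\boldsymbol H$ is far larger than these examples suggest.
We define a subfield $\K$ of $\R$ and prove that \emph{every non-negative element of $\K$ is the entropy of a topologically mixing primitive RS-subshift} (Theorems~\ref{THM:main} and~\ref{THM:H}).
The field $\K$ is real closed, and it is closed under $\exp$, $\log$ and $\sin$.
It contains every real period \cite{KZ}, that is, every absolutely convergent integral of a rational function over a semialgebraic set, both defined over $\Q$.
It also contains every number whose $n$th binary digit can be computed in time polynomial in $\log n$.
Thus $1$, $\sqrt2$, $\pi$, $e$, $\zeta(3)$ and $\sum_{p\text{ prime}}2^{-p}$ are all attained exactly, each by a finite rule on a finite alphabet.
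It follows that $\pi$ and $e$ are growth rates of context-free languages, and that no algorithm can tell whether a given element of $\boldsymbol H$ is the logarithm of a Perron number.
We do not determine $\boldsymbol H$ completely, and the arithmetic nature of the random Fibonacci entropy remains open.

There are two obstacles to prescribing the entropy.
A random substitution has no hidden symbols, and primitivity forces each letter to produce all the others, so every auxiliary device changes the quantity that it was meant to control.
Moreover, the subshift is described by integers, whereas the target may be transcendental.
We deal with both by a self-consistent construction.
Words are given weights that depend on the intended entropy, and nested blocks are added until certain families of words have exactly prescribed weights.
The corrections are themselves assembled from these families.
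An estimate based on the Dyck-like structure of the subshift shows that the resulting circular system of equations determines the weights.

Several ingredients have a history.
The Dyck shift goes back to Krieger \cite{Kr}, and it was recognised as an RS-subshift by Gohlke and Spindeler \cite{GS}.
Computations were encoded in intersections of linear languages by Baker and Book \cite{BB}, and inclusion--exclusion is the usual source of complicated counting functions for ambiguous grammars \cite{Fl,BGS}.
Banderier and Drmota \cite{BD} studied the growth constants of unambiguous grammars, which are always algebraic.
Our packing of polynomials into sets of words is in the spirit of exact simulation with coins \cite{NP,FPS}.
The definition of $\K$ imitates implicit definability \cite{Wi}, and recentring an equation at a rational approximation in order to speed up a series is a device found, for example, in \cite{FR}.

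We proceed as follows.
Section~\ref{SEC:automata} introduces the automata that we use.
Section~\ref{SEC:field} defines the field $\K$ and proves an expansion lemma for its elements.
In Section~\ref{SEC:rs} we recall RS-subshifts and calculate the entropy of a family of them built from brackets.
Section~\ref{SEC:main} contains the main theorem.
In Section~\ref{SEC:entropy} we show that $\K$ contains the numbers listed above and draw the consequences for $\boldsymbol H$.

\section{Linear automata}\label{SEC:automata}

A \emph{weighted alphabet} is a finite set $\Delta$ with a positive real number $x_c$ attached to each $c\in\Delta$.
The weight $x^w$ of a word $w$ is the product of the weights of its letters, and the weight $\wt(L)$ of a set of words is the sum of the weights of its elements.
We call the weights \emph{subcritical} if $\sum_cx_c<1$.
For $L\subseteq\Delta^\ast$, the series
\[
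F_L(x)=\sum_{w\in L}x^w
\]
defines a holomorphic function on the domain $\sum_c|x_c|<1$.

\begin{definition}
A \emph{linear automaton} over $\Delta$ is a complete deterministic finite automaton in which each state is declared to be a \emph{left} or a \emph{right} state.
As long as its input is non-empty, it deletes the first remaining letter if it is in a left state, or the last remaining letter if it is in a right state, and makes the transition given by that letter.
It accepts if it ends in an accepting state.
We write $\mc B$ for the class of finite Boolean combinations of languages accepted by linear automata.
\end{definition}

The class $\mc B$ contains the regular languages.
It is closed under preimages by partially defined letter-to-letter maps, as one sees by relabelling transitions and intersecting with a regular language.

Fix finitely many linear automata over an alphabet $\Sigma$, and let $Q$ be the disjoint union of their sets of states.
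A transition from $q$ to $q'$ on the letter $c$ gives the \emph{rule} $q\to cq'$ if $q$ is a left state, and $q\to q'c$ if $q$ is a right state.
If $q'$ is accepting, it also gives the rule $q\to c$.

\begin{definition}
A \emph{scheme} is a finite set $I\subset(\Sigma\cup Q)^\ast$.
We write $S(I)$ for the set of words obtained from elements of $I$ by applying zero or more rules.
\end{definition}

Words that still contain a state will be visible in our subshifts, so we have to count them as well.

\begin{lemma}\label{LEM:forms}
Let $q_0$ be the initial state of one of the automata.
The words of $S(\{q_0\})$ without a state are the non-empty words accepted by that automaton.
All other words of $S(\{q_0\})$ contain exactly one state, and deleting it maps them bijectively onto $\Sigma^\ast$.
\end{lemma}

\begin{proof}
By induction on $|uv|$, the word $uqv$ lies in $S(\{q_0\})$ if and only if the automaton, on input $uv$, deletes $u$ from the left, deletes $v$ from the right and ends in the state $q$.
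Each input has exactly one run, which proves the second claim.
A word without a state arises by omitting the last state of such a derivation, and this is allowed precisely when that state is accepting.
\end{proof}

\section{Implicit numbers}\label{SEC:field}

\begin{definition}\label{DEF:K}
A \emph{system} in the variables $x_1,\ldots,x_n$ is a map $E=(E_1,\ldots,E_n)$ of the form
\[
E_i(x)=f_i(x)-F_{L_i}(x|_{\Delta_i}).
\]
Here $f_i\in\Z[x_1,\ldots,x_n]$, the language $L_i\subseteq\Delta_i^\ast$ belongs to $\mc B$, and $x|_{\Delta_i}$ assigns one of the variables to each letter of $\Delta_i$.
We allow $\Delta_i$ and $L_i$ to be empty.
A \emph{regular solution} is a point $\xi\in\R^n$ such that each $\xi|_{\Delta_i}$ is positive and subcritical, $E(\xi)=0$, and the Jacobian matrix $E'(\xi)$ is invertible.
We let $\K$ be the set of all coordinates of regular solutions of systems.
\end{definition}

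\begin{lemma}\label{LEM:field}
The set $\K$ does not change if elements of $\K$ are allowed as coefficients of the $f_i$ and as arguments of the $F_{L_i}$.
Moreover, $\K$ is a real closed field, and $F_L(x)\in\K$ whenever $L\in\mc B$ and $x$ is a subcritical vector of positive elements of $\K$.
\end{lemma}

\begin{proof}
For each parameter, adjoin a system that defines it, in new variables.
The Jacobian matrix of the combined system is block triangular with invertible diagonal blocks, which proves the first claim.
We apply this to single equations in an unknown $y$.
The equations $y-(a\pm b)$, $y-ab$ and $ay-1$ show that $\K$ is a field, and $y-F_L(x)$ gives the last claim.
A real number that is algebraic over $\K$ is a simple root of its minimal polynomial, and so it lies in $\K$.
\end{proof}

Let $\D=\Z[\frac12]$.
For a polynomial or power series $G$, we write $\|G\|$ for the sum of the absolute values of its coefficients.
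This norm is submultiplicative and bounds $|G|$ on the unit polydisc.
For a language $L$ over a weighted alphabet and an integer $A\geq1$, put
\[
V_A(L)=\sum_{w\in L}\min(A,|w|+1)\,x^w .
\]
The next lemma writes numbers, however large the polynomials that define them, using only polynomials of small norm.

\begin{lemma}[Expansion]\label{LEM:expansion}
Let $\xi\in\R^n$ be a regular solution of a system, with a coordinate $z\in(0,1)$.
Give $\Delta_i$ the weights $\xi|_{\Delta_i}$, let $R=\D[\xi]$, and fix $\kappa\in\D$ with $0<\kappa\leq\frac1{8n}$.
Then there is a point $\sigma\in(0,\kappa)^n$ with the following properties, where $s=(s_1,\ldots,s_n)$.
\begin{enumerate}
\item We have $R=\D[\sigma]$, and $z=Z(\sigma)$ for some $Z\in\D[s]$ with $\|Z\|\leq1$.
\item For every $\tau\in R$ and $\epsilon>0$, there are an integer $A\geq1$, a number $d\in\D$ and polynomials $P,H_1,\ldots,H_n\in\D[s]$ of norm less than $\epsilon$ such that
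\[
\tau=d+P(\sigma)+\sum_{i=1}^nH_i(\sigma)\,V_A(L_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a matrix $\Lambda$ over $\D$ such that the absolute row sums of $1-\Lambda E'(\xi)$ are less than $\frac1{16}$.
Let $\delta$ be a small power of $\frac12$, and write $\xi=\gamma+\delta\sigma$ with $\gamma\in\D^n$ and $\sigma\in(0,\kappa)^n$.
Since $\|\gamma_j+\delta s_j\|\leq|\xi_j|+2\delta$, property (1) holds for small $\delta$.
For the same reason, we may assume that the norms of the polynomials $(\gamma+\delta s)|_{\Delta_i}$ add up to less than $1$ for each $i$.
Taylor expansion at $\xi$ gives
\[
\widetilde N(s):=s-\delta^{-1}\Lambda E(\gamma+\delta s)=\sigma+\bigl(1-\Lambda E'(\xi)\bigr)(s-\sigma)+O(\delta)
\]
in norm, so that $\|\widetilde N_i\|\leq\frac14+O(\delta)$.
We now fix $\delta$ such that $\|\widetilde N_i\|<\frac12$ for all $i$.

For $A$ a power of two, let $F^A_i(x)=\sum_{w\in L_i}\min\bigl(1,\frac{|w|+1}A\bigr)(x|_{\Delta_i})^w$.
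Then $E+F^A$ is a polynomial map with coefficients in $\D$, and therefore so is
\[
N(s):=s-\delta^{-1}\Lambda\,(E+F^A)(\gamma+\delta s).
\]
By dominated convergence, $\|F^A_i(\gamma+\delta s)\|\to0$ as $A\to\infty$.
Hence $\|N_i\|\leq\frac12$ for all large $A$.
As $E(\xi)=0$, we also have
\begin{equation}\label{EQ:defect}
\sigma_i-N_i(\sigma)=\frac1{\delta A}\sum_j\Lambda_{ij}V_A(L_j).
\end{equation}

Let $G\in\D[s]$ have no constant term.
Applying the identity
\[
s_{i_1}\cdots s_{i_m}-N_{i_1}\cdots N_{i_m}=\sum_{j=1}^mN_{i_1}\cdots N_{i_{j-1}}\,(s_{i_j}-N_{i_j})\,s_{i_{j+1}}\cdots s_{i_m}
\]
to each monomial, we obtain $G=G\circ N+\sum_i(s_i-N_i)U_i$ with $U_i\in\D[s]$, where $\|G\circ N\|\leq\frac12\|G\|$ and $\sum_i\|U_i\|\leq2\|G\|$.

Now take any $G\in\D[s]$ with $G(\sigma)=\tau$.
Set aside its constant term, apply the previous step, and repeat with $G\circ N$.
After enough repetitions we arrive at
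\[
G=d+P+\sum_i(s_i-N_i)U_i,\qquad \|P\|<\epsilon,\qquad\sum_i\|U_i\|\leq4\|G\|.
\]
Evaluate at $\sigma$ and use \eqref{EQ:defect}.
This gives (2) with $H_j=(\delta A)^{-1}\sum_i\Lambda_{ij}U_i$.
The bound on the $U_i$ does not depend on $A$, so $\|H_j\|<\epsilon$ once $A$ is large.
\end{proof}

\section{Random substitution subshifts}\label{SEC:rs}

\subsection{Definitions}
We follow \cite{GRS,RS}, and refer to \cite{LM} for symbolic dynamics.
A \emph{random substitution} $\vartheta$ on a finite alphabet $\mc A$ assigns to each letter $a$ a finite non-empty set $\vartheta(a)\subset\mc A^+$.
It acts on words by $\vartheta(a_1\cdots a_m)=\vartheta(a_1)\cdots\vartheta(a_m)$, and on sets of words by taking unions.
A word is \emph{legal} if it is a subword of an element of some $\vartheta^j(a)$.
The \emph{RS-subshift} $X_\vartheta\subseteq\mc A^\Z$ consists of the sequences all of whose subwords are legal.
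We call $\vartheta$ \emph{primitive} if, for some $j$ and all $a,b\in\mc A$, the letter $b$ occurs in an element of $\vartheta^j(a)$.
If $p(m)$ is the number of words of length $m$ that occur in $X_\vartheta$, then $\htop(X_\vartheta)=\lim_m\frac1m\log p(m)$.

We call $\vartheta$ \emph{reflexive} if $a\in\vartheta(a)$ for all $a$.
The cycle-substitutions of \cite{GRS} have this property.
For reflexive $\vartheta$, the sets $\vartheta^j(u)$ increase with $j$, and their union consists of the words obtained from $u$ by substituting one letter at a time.

\subsection{Bracket systems}
\begin{definition}
A \emph{bracket system} consists of a set $\mc C$ of $r\geq2$ \emph{colours}, finitely many linear automata over a subset $\Sigma\subseteq\mc C$ with set of states $Q$, an integer $M\geq1$, and a scheme $I_c$ and an integer $m_c\geq1$ for each $c\in\mc C$.
Its \emph{symbols} are
\begin{itemize}
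\item $m_c$ \emph{plain} symbols of each colour $c$,
\item the states, one \emph{spacer} $\dagger$, and $rM$ \emph{wild} symbols,
\item $M$ \emph{opening brackets} of each colour, and $M$ \emph{closing brackets}.
\end{itemize}
\end{definition}

We write $\ast$, $\langle$ and $\rangle$ for an arbitrary wild symbol, opening bracket and closing bracket.
\emph{Tokens} and their \emph{types} are defined recursively.
Every symbol other than a bracket is a token.
The type of a plain symbol is its colour, the type of a state or of $\dagger$ is that symbol itself, and all wild symbols have the type $\ast$.
A word of types is \emph{$c$-admissible} if it contains $\ast$ or belongs to $S(I_c)$.
If $\langle$ has colour $c$ and the types of the tokens $t_1,\ldots,t_j$ form a $c$-admissible word, then $\langle t_1\cdots t_j\rangle$ is a token of type $c$, called a \emph{block}.
A \emph{string} is a concatenation of tokens.
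Matching the brackets shows that a string has only one such decomposition.

We rewrite words in the symbols by three kinds of \emph{moves}.
\begin{itemize}
\item[(M1)] Any symbol $a$ may be replaced by $a{\ast}$. If $a$ is not a bracket, then $\ast$ may be replaced by ${\ast}a$ or by $a{\ast}$.
\item[(M2)] A plain symbol of colour $c$ may be replaced by $\langle u\rangle$, where $\langle$ has colour $c$, and $u$ is either one wild symbol or a word without brackets whose word of types lies in $I_c$.
\item[(M3)] A state $q$ may be replaced by a word without brackets whose word of types is the right-hand side of a rule for $q$.
\end{itemize}

\begin{lemma}\label{LEM:moves}
Moves take strings to strings.
For every string $w$, the word ${\ast}w$ can be obtained from $\ast$ by moves.
\end{lemma}

\begin{proof}
A move changes one list of tokens, which is either the outermost list or the content of a block.
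After (M1) this list contains a wild symbol, (M2) preserves its word of types, and (M3) applies a rule to its word of types.
So the content of a block stays admissible.
The block keeps its type, and nothing changes further out.

We next show, by induction on the length, that every block of type $c$ can be obtained from any plain symbol of colour $c$.
In $\langle t_1\cdots t_j\rangle$, replace each $t_i$ that is a block by a plain symbol of the same type, and call the result $\langle u\rangle$.
By induction, it is enough to obtain $\langle u\rangle$.
If $u$ contains a wild symbol, we create that symbol by (M2) and insert the others by (M1).
Otherwise the word of types of $u$ lies in $S(I_c)$.
We follow its derivation using (M2) and (M3), choosing the required plain symbol whenever a colour is written.
Finally, ${\ast}w$ is obtained by inserting symbols with (M1) and then expanding plain symbols into blocks.
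\end{proof}

To reach small entropies, we stretch the symbols.
Fix $k\geq2$, take new letters $b_1,\ldots,b_{k-1}$ and let $\mathsf b=b_1\cdots b_{k-1}$.
Define a monoid homomorphism $\psi$ by $\psi(\dagger)=\mathsf b$ and $\psi(a)=a\mathsf b$ for all other symbols $a$.
It is injective, since the letter $b_{k-1}$ marks the end of each image.
Let $\mc A$ consist of the $b_i$ and the symbols other than $\dagger$.
The random substitution of the bracket system is given by
\begin{align*}
\vartheta(a)&=\{a\}\cup\{v\mid v\mathsf b=\psi(u)\text{ for some move }a\to u\},\\
\vartheta(b_i)&=\{b_i\}\cup\{b_i\cdots b_{k-1}{\ast}\,b_1\cdots b_i\mid \ast\text{ is wild}\}.
\end{align*}

\begin{prop}\label{PROP:brackets}
The random substitution $\vartheta$ is primitive and reflexive, and $X_\vartheta$ is topologically mixing.
Let $0<z<1$, and put $\rho=z^k$ and $\mu=M\rho$.
Suppose that there are positive numbers $x_c$, for $c\in\mc C$, such that
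\begin{align}
1&=\sum_{c\in\mc C}x_c+|Q|\rho+z^{k-1}+2r\mu,\label{EQ:total}\\
x_c&=m_c\rho+\frac\mu{2r}+\mu^2\wt\bigl(S(I_c)\bigr)\qquad\text{for all }c\in\mc C,\label{EQ:colour}
\end{align}
where each colour $c'$ has weight $x_{c'}$ and each state has weight $\rho$.
Then $\htop(X_\vartheta)=-\log z$.
\end{prop}

\begin{proof}
Every letter has an image containing a wild symbol.
The images of a wild symbol contain all letters except the brackets, and these occur in the images of plain symbols.
Since $\vartheta$ is reflexive, it is primitive.

Substituting one letter in $\psi(w)$ either changes nothing or gives $\psi(w')$, where $w'$ results from $w$ by a move.
In particular, substituting $b_i$ inserts a wild symbol after the symbol to which $b_i$ belongs.
Every move arises in this way.
By primitivity and Lemma~\ref{LEM:moves}, the legal words are therefore exactly the subwords of the words $\psi(w)$ with $w$ a string.
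Strings can be concatenated, so every legal word occurs in $X_\vartheta$.
For strings $w$ and $w'$, the word $\psi(w\,{\ast}^i\,{\dagger}^j\,w')$ is legal, and the gap $ki+(k-1)j$ takes all large values.
Hence $X_\vartheta$ is mixing.

Give each symbol $a$ the weight $z^{|\psi(a)|}$, and let $y_c$ be the total weight of the tokens of type $c$.
We claim that $y=x$.
For a non-negative vector $v=(v_c)$, give the colours the weights $v_c$, the states the weight $\rho$, the spacer the weight $z^{k-1}$ and the type $\ast$ the weight $r\mu$.
Let $T(v)$ be the total weight of all types, and let $W_c(v)$ be the weight of the set of $c$-admissible words.
Counting tokens by their depth of nesting shows that $y$ is the increasing limit of the iterates of $0$ under the monotone map
\[
\Phi_c(v)=m_c\rho+\mu^2W_c(v).
\]
By \eqref{EQ:total}, we have $T(x)=1-r\mu$.
So at $v=x$, the words of types that contain $\ast$ have total weight $\frac1{r\mu}-\frac1{2r\mu}=\frac1{2r\mu}$, and \eqref{EQ:colour} says that $\Phi(x)=x$.
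It follows that $y\leq x$ and $\Phi(y)=y$.
The difference $W_c(x)-W_c(y)$ is a sum of non-negative terms, one for each admissible word, and so it is at most the corresponding sum over all words.
Therefore
\[
T(x)-T(y)=\mu^2\sum_c\bigl(W_c(x)-W_c(y)\bigr)
\leq r\mu^2\Bigl(\frac1{1-T(x)}-\frac1{1-T(y)}\Bigr)\leq\frac{T(x)-T(y)}r ,
\]
where we used $1-T(y)\geq1-T(x)=r\mu$.
As $r\geq2$, the claim follows.

Let $\mc T$, $\mc O$ and $\mc E$ be the sets of tokens, opening brackets and closing brackets.
We have shown that $\wt(\mc T\cup\mc O)=1$ and $\wt(\mc T\cup\mc E)\leq1$.
Consider $G(\zeta)=\sum_w\zeta^{|\psi(w)|}$, where $w$ runs over the subwords of strings.
In any such $w$, the unmatched closing brackets precede the unmatched opening brackets, so $w\in(\mc T\cup\mc E)^\ast(\mc T\cup\mc O)^\ast$.
Hence $G(\zeta)<\infty$ for $0<\zeta<z$.
Conversely, every word in $(\mc T\cup\mc O)^\ast$ has a unique factorisation over $\mc T\cup\mc O$, and becomes a string when we append one copy of ${\ast}\rangle$ for each unmatched bracket.
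Hence $G(z)=\infty$.
The words $\psi(w)$ are distinct and legal, and each legal word is obtained from one of them by deleting fewer than $k$ letters at each end.
So $\sum_mp(m)\zeta^m$ has the same radius of convergence as $G$, namely $z$.
\end{proof}

\begin{example}
Take two colours, no automata, empty schemes, $m_c=M=1$ and $k=2$.
Then $\mc A$ has eight letters, and \eqref{EQ:total} and \eqref{EQ:colour} reduce to $\frac{13}2z^2+z=1$.
The entropy is $\log\frac{1+\sqrt{27}}2$, which is not the logarithm of an algebraic integer.
\end{example}

\section{Main result}\label{SEC:main}

Let $\alpha\in\K$ with $\alpha>1$, and put $z=1/\alpha$.
Our aim is to solve \eqref{EQ:total} and \eqref{EQ:colour} for this value of $z$.
We will first fix the automata and the weights of the colours, in such a way that the numbers $\wt(S(I))$ include every element of a suitable ring that lies in a fixed interval.
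Only afterwards do we choose $k$ and the integers $M$ and $m_c$.
These integers solve \eqref{EQ:colour} approximately, and the schemes $I_c$ remove the error.

Fix a regular solution $\xi\in\R^n$ that has both $\alpha$ and $z$ among its coordinates, and let $R$, $\kappa$, $\sigma$ and $Z$ be as in Lemma~\ref{LEM:expansion}.
Let $\Gamma$ be the weighted alphabet with letters $\mathtt a$, $\mathtt b$, $\mathtt e$, $\mathtt s_i$ and $\bar{\mathtt s}_i$, for $1\leq i\leq n$, of respective weights $\frac12$, $\frac1{16}$, $\frac1{16}$, $\sigma_i$ and $\kappa-\sigma_i$.
Its total weight is at most $\frac34$.
A \emph{header of index $j$} is a word $\mathtt b^ju\,\mathtt a^\ell\mathtt e$, where $\ell\geq0$ and $u$ is a word in the $\mathtt s_i$ and $\bar{\mathtt s}_i$.
No header is a proper prefix of another.

\begin{lemma}\label{LEM:headers}
Let $H\in\D[s]$ satisfy $\|H-H(0)\|\leq H(0)$ and $\|H\|\leq16^{-j-1}$.
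Then there is a finite set of headers of index $j$ whose weight is $H(\sigma)$.
\end{lemma}

\begin{proof}
If $h\in\D$ and $0\leq h\leq16^{-j-1}$, then the binary expansion of $16^{j+1}h$ gives, for each $u$, a finite set of headers $\mathtt b^ju\,\mathtt a^\ell\mathtt e$ of total weight $h\wt(u)$.
We call this \emph{using $u$ with coefficient $h$}.

Write $H=\sum_\nu h_\nu s^\nu$ and $u_\nu=\mathtt s_1^{\nu_1}\cdots\mathtt s_n^{\nu_n}$, and let $\nu\neq0$.
If $h_\nu>0$, use $u_\nu$ with coefficient $h_\nu$.
If $h_\nu<0$, use with coefficient $|h_\nu|$ every word obtained from $u_\nu$ by barring at least one letter.
These contribute $|h_\nu|(\kappa^{|\nu|}-\sigma^\nu)$.
Finally, use the empty word with coefficient $H(0)-\sum_{h_\nu<0}|h_\nu|\kappa^{|\nu|}$, which lies between $0$ and $\|H\|$.
No word is used twice, and the weights add up to $H(\sigma)$.
\end{proof}

\begin{prop}\label{PROP:weights}
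There are a weighted alphabet $\Sigma$ with weights in $R$ and total weight $1-\omega<1$, with $|\Sigma|+1$ a power of two, and finitely many linear automata over $\Sigma$, such that the following holds.
If $k\geq1$ and every state has weight $\rho=z^k$, then every $\tau\in R\cap[\frac1{64},\frac1{32}]$ is equal to $\wt(S(I))$ for some scheme $I$.
\end{prop}

\begin{proof}
\emph{Step 1: a common alphabet.}
Choose a power $\omega$ of $\frac12$ such that each of $\Gamma,\Delta_1,\ldots,\Delta_n$ has total weight less than $1-2\omega$.
For each of these alphabets, lay out its letters as consecutive subintervals of $(0,1-2\omega)$, starting at a point of $\D$, with lengths equal to their weights.
All the endpoints together cut $[0,1-2\omega]$ into finitely many intervals.
Let $\Delta$ be the set of these intervals, weighted by length.
By halving some of them, we arrange that $|\Delta|+2$ is a power of two.
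The weights lie in $R$.

Inclusion of intervals gives partial maps from $\Delta$ to $\Gamma$ and to each $\Delta_i$, and the preimage of a letter has the same weight as that letter.
We replace headers and the languages $L_i$ by their preimages in $\Delta^\ast$.
This changes neither $V_A(L_i)$ nor the validity of Lemma~\ref{LEM:headers}, and it is still true that no header is a proper prefix of another.
Let $\Sigma=\Delta\cup\{\diamond\}$, where the new letter $\diamond$ has weight $\omega$.
Then $\wt(\Sigma^\ast)=1/\omega$.

\smallskip
\emph{Step 2: the automata.}
Choose $t\geq1$ linear automata $\mathfrak A_1,\ldots,\mathfrak A_t$ over $\Delta$ such that each $L_i$ is a Boolean combination of their languages.
The $J=2^t$ possible lists of verdicts divide $\Delta^\ast$ into cells $C_1,\ldots,C_J$, and each $L_i$ is a union of cells.
For each $l\leq t$ and each of the two verdicts $\beta$, let $\mathfrak A_{l,\beta}$ be a linear automaton over $\Sigma$ that \emph{rejects} exactly the words $u{\diamond}v$ with $u,v\in\Delta^\ast$ for which $\mathfrak A_l$ gives the verdict $\beta$ on $uv$.
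It runs $\mathfrak A_l$, skipping occurrences of $\diamond$ and counting them up to two.
Our family consists of these $2t$ automata and of one with a single state $q_\infty$, which is a left state and is accepting.

Let $A\geq1$, and let $C_j$ be the cell with verdicts $\beta_1,\ldots,\beta_t$.
Let $I^j$ be the scheme consisting of the empty word, the initial states of $\mathfrak A_{1,\beta_1},\ldots,\mathfrak A_{t,\beta_t}$, and the words in $\Delta^A\cup\Delta^Aq_\infty$.
By Lemma~\ref{LEM:forms}, the words of $S(I^j)$ without a state form the set
\[
\Sigma^\ast\setminus\{u{\diamond}v\mid uv\in C_j,\ |u|<A\},
\]
which has weight $1/\omega-\omega V_A(C_j)$.
By the same lemma, each of the $t$ initial states gives rise to words containing a state of total weight $\rho/\omega$.
The remaining words form the set $\Delta^A\Sigma^\ast q_\infty$.
Hence
\begin{equation}\label{EQ:gadget}
g_j:=\wt\bigl(S(I^j)\bigr)=Y(\sigma)-\omega V_A(C_j),\qquad Y=\frac{1+\bigl(t+(1-2\omega)^A\bigr)Z^k}{\omega}\in\D[s].
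\end{equation}
Both $\|Y\|$ and $g_j$ are at most $C:=(t+2)/\omega$, whatever the values of $A$ and $k$.
We also note that
\begin{equation}\label{EQ:cells}
V:=\sum_{j=1}^JV_A(C_j)=\frac1{2\omega}\sum_{\ell<A}(1-2\omega)^\ell\in\D .
\end{equation}

\smallskip
\emph{Step 3: the scheme.}
Put $\tau_0=\frac1{64}$.
Choose a positive $\eta\in\D$ with $2\eta\leq16^{-J-1}$ and $2\eta JC\leq\tau_0/8$, and apply Lemma~\ref{LEM:expansion} with $\epsilon=\min(\tau_0/8,\eta\omega/n)$.
After splitting each $L_i$ into cells, we have
\[
\tau=d+P(\sigma)+\sum_{j=1}^JG_j(\sigma)V_A(C_j),\qquad\|P\|\leq\tau_0/8,\qquad\|G_j\|\leq\eta\omega,
\]
for some $A$, some $d\in\D$ and some $P,G_j\in\D[s]$.
Define
\[
K_j=\eta-G_j/\omega\quad(1\leq j\leq J),\qquad K_0=d+\eta\omega V+P-Y\sum_{j=1}^JK_j .
\]
These polynomials lie in $\D[s]$, and \eqref{EQ:gadget} and \eqref{EQ:cells} give
\begin{equation}\label{EQ:tau}
\tau=K_0(\sigma)+\sum_{j=1}^JK_j(\sigma)\,g_j .
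\end{equation}
For $j\geq1$, we have $\|K_j-K_j(0)\|\leq K_j(0)$ and $\|K_j\|\leq2\eta\leq16^{-j-1}$.
It follows that $\|K_0-K_0(0)\|\leq\tau_0/8+2\eta JC\leq\tau_0/4$ and, by \eqref{EQ:tau}, that $|K_0(\sigma)-\tau|\leq\tau_0/8$.
Hence $|K_0(0)-\tau|\leq3\tau_0/8$.
Since $\tau_0\leq\tau\leq2\tau_0$, we conclude that $\|K_0-K_0(0)\|\leq K_0(0)$ and $\|K_0\|\leq3\tau_0<\frac1{16}$.

So Lemma~\ref{LEM:headers} provides, for $0\leq j\leq J$, a finite set $\mc H_j$ of headers of index $j$ with weight $K_j(\sigma)$.
Let $I=\mc H_0\cup\bigcup_{j\geq1}\mc H_jI^j$.
Then $S(I)=\mc H_0\cup\bigcup_{j\geq1}\mc H_jS(I^j)$, and every word in this set begins with exactly one header.
Its weight is therefore the right-hand side of \eqref{EQ:tau}.
\end{proof}

\begin{theorem}\label{THM:main}
Let $\alpha\in\K$ with $\alpha\geq1$.
There is a primitive, reflexive random substitution $\vartheta$ such that $X_\vartheta$ is topologically mixing and $\htop(X_\vartheta)=\log\alpha$.
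\end{theorem}

\begin{proof}
For $\alpha=1$, take $a\mapsto\{a,aa\}$.
Let $\alpha>1$, and take $\Sigma$, its weights $x_c$ and the automata from Proposition~\ref{PROP:weights}.
Add a colour $0$, so that $\mc C=\Sigma\cup\{0\}$ has $r$ elements, with $r$ a power of two.
Let $x_{\min}$ be the least of $\omega/2$ and the weights in $\Sigma$.
Choose $\mu_0\in(0,1)$ so small that all $\mu\in(\mu_0,3\mu_0)$ satisfy
\[
2r\mu<\frac\omega4\qquad\text{and}\qquad\frac\mu{2r}+\frac{\mu^2}{32}<\frac{x_{\min}}2 .
\]
Then choose $k\geq2$ so large that $\rho=z^k$ satisfies
\[
\rho<\min\Bigl(\frac{\mu_0^2}{64},\frac{x_{\min}}2\Bigr)\qquad\text{and}\qquad|Q|\rho+z^{k-1}<\frac\omega4 .
\]
There is a power of two $M\geq1$ with $\mu=M\rho\in(\mu_0,3\mu_0)$.
Put
\[
x_0=\omega-|Q|\rho-z^{k-1}-2r\mu .
\]
Then $x_0\in R$ and $x_0>\omega/2$, and \eqref{EQ:total} holds.

For $c\in\mc C$ and integers $m\geq1$, consider
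\[
\tau_c(m)=\mu^{-2}\Bigl(x_c-m\rho-\frac\mu{2r}\Bigr).
\]
These numbers lie in $R$, because $\mu^{-1}=\alpha^k/M$ does.
We have $\tau_c(1)>\frac1{32}$, and $\tau_c(m)$ decreases in steps of size $\rho/\mu^2<\frac1{64}$.
So $\tau_c(m_c)\in(\frac1{64},\frac1{32})$ for some $m_c\geq1$.
Proposition~\ref{PROP:weights} gives a scheme $I_c$ with $\wt(S(I_c))=\tau_c(m_c)$, which is \eqref{EQ:colour}.
The theorem now follows from Proposition~\ref{PROP:brackets}.
\end{proof}

\begin{remark}\label{REM:effective}
The construction is effective.
Suppose that $\alpha>1$, and that we are given the system, its automata and an algorithm that approximates $\xi$.
We store elements of $R$ as polynomials in $\sigma$.
Every parameter above is a rational number or matrix, subject to inequalities that can be taken to be strict.
Both sides of these inequalities can be approximated, since all the series involved have geometric tails, and so the parameters can be found by search.
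To order the endpoints in Step~1 without testing for equality, we search for starting points that make all the endpoints distinct.
The remaining steps are finite calculations with polynomials over $\D$.
\end{remark}

\begin{coro}\label{COR:cf}
Every $\alpha\in\K$ with $\alpha\geq1$ is the exponential growth rate of a context-free language.
\end{coro}

\begin{proof}
The legal words of a reflexive random substitution are the subwords of the sentential forms of a context-free grammar, and so they form a context-free language.
\end{proof}

For transcendental $\alpha$, this language is inherently ambiguous by the Chomsky--Sch\"utzenberger theorem \cite{CS}.
In our construction, the ambiguity comes from the words that are accepted by several of the automata $\mathfrak A_{l,\beta}$.

\section{Entropy}\label{SEC:entropy}

It remains to find out which numbers lie in $\K$.
We do this by letting linear automata check a computation whose weight has been padded to a prescribed value.
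Throughout, let $B=2^{10}$, and let $\phi(w)\in\N_0^m$ be the vector of letter counts of a word $w\in\{1,\ldots,m\}^\ast$.

\begin{definition}
Let $m\geq0$.
A function $g\colon\N_0^m\to[0,1]$ is \emph{explicit} if $g(\nu)=\sum_{p\geq0}D(\nu,p)B^{-p}$, where the digits $D(\nu,p)\in\{0,\ldots,B-1\}$ are computable in polynomial time from the binary expansions of $\nu$ and $p$.
A difference of two such functions is also called explicit.
\end{definition}

\begin{example}\label{EX:explicit}
If the integers $j(\nu)\geq0$ and $N(\nu)\geq1$ are computable in polynomial time, then $2^{-j}/N$ is explicit.
Indeed, its $p$th digit is $0$ if $10p<j$, and otherwise it is $\lfloor(2^{10p-j}\bmod BN)/N\rfloor$, which is found by repeated squaring.
We may also multiply by a factor in $\{-1,0,1\}$ that is computable in polynomial time.
\end{example}

\begin{lemma}\label{LEM:series}
Let $g\colon\N_0^m\to[0,1]$ be explicit.
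There are a language $L\in\mc B$, a vector $\eta$ of positive rationals with sum less than $\frac34$, a rational $c$ and a rational polynomial $\Pi$ such that
\[
\sum_{w\in\{1,\ldots,m\}^\ast}g(\phi(w))\,y^w=c\,F_L(By,\eta)+\Pi(y)
\]
for all positive $y\in\R^m$ with $\sum_iy_i<\frac1{4B}$.
\end{lemma}

\begin{proof}
Let $D'(\nu,p)=D(\nu,p-|\nu|)$ if $p\geq|\nu|$, and $D'(\nu,p)=0$ otherwise.
The left-hand side equals
\begin{equation}\label{EQ:digits}
\sum_w\sum_{p\geq|w|}D'(\phi(w),p)\,B^{-p}(By)^w .
\end{equation}
Take a deterministic one-tape Turing machine, running in polynomial time, that accepts $(d,\nu,p)$ if and only if $0\leq d<D'(\nu,p)$.
Its input is one symbol for $d\in\{0,\ldots,B-1\}$, followed by $b$ symbols from $\{0,1\}^{m+1}$ that list the binary digits of $(\nu_1,\ldots,\nu_m,p)$, least significant first.
Here $b$ is the binary length of the largest of these numbers.
We write configurations as tape words with a state marker, and append one blank at each step.

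Let $L$ consist of the words $w\,\natural\,U\,\$\,\overleftarrow U$, where $w\in\{1,\ldots,m\}^\ast$, the arrow denotes reversal, and
\[
U=R_0R_1\cdots R_b\;C_0\#C_1\#\cdots C_T\#\;\mathtt a^\ell
\]
satisfies the following conditions.
\begin{enumerate}
\item Each row $R_j$ consists of $m+1$ runs of the letter $\mathtt a$, possibly empty, each followed by a separator, and $R_b$ is the only row without an $\mathtt a$.
Each $C_j$ is a configuration, the last of them is accepting, and the others are not halting.
\item For $i\leq m$, the $i$th run of $R_0$ has length $|w|_i$. We let $p$ be the length of its last run.
\item The run lengths in $R_{j+1}$ are those in $R_j$, halved and rounded down.
\item $C_0$ is an initial configuration whose input consists of some $d$, followed by the parity vectors of $R_0,\ldots,R_{b-1}$.
\item Each $C_{j+1}$ is the successor of $C_j$.
\item $|U|_{\mathtt a}+\beta\,(|U|-|U|_{\mathtt a})=5p$.
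\end{enumerate}
The letter $\mathtt a$ has weight $\frac12$, and all other letters outside $\{1,\ldots,m\}$ have weight $2^{-\beta}$.
The integer $\beta$ is chosen so that these weights, which form the vector $\eta$, add up to less than $\frac34$.

We check that $L\in\mc B$.
The overall shape together with (1) is a regular condition, and one linear automaton verifies that the part after $\natural$ is a palindrome.
On words that pass these tests, a linear automaton has in effect two one-way heads, of which the left reads $w\natural U$ and the right reads $U$.
For (2), we use $m$ automata, each of which matches the occurrences of one letter in $w$ against one run.
For (3), the left head moves to $R_1$ and the heads then compare each row with the previous one, two letters on the right against one on the left.
For (4), the left head moves to $C_0$ and reads one input symbol for each row read on the right.
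For (5), the heads move to $C_1$ and $C_0$ and advance together, as successive configurations differ only near the state marker and at the end.
For (6), the left head reads $U$, counting $1$ for $\mathtt a$ and $\beta$ for any other letter, while the right head deletes one letter of the last run of $R_0$ for every five units.

By (6), a word of $L$ has weight $2^{-2\beta}B^{-p}(By)^w$.
It is determined by the triple $(w,p,d)$, which must satisfy $d<D'(\phi(w),p)$.
Conversely, such a triple gives a word of $L$ provided that (6) can be solved with $\ell\geq0$.
As $|w|\leq p$, the rows contain at most $2(|w|+p)\leq4p$ copies of $\mathtt a$, and the number of other letters in $U$ is bounded by a polynomial in $\log(p+2)$.
So (6) can be solved whenever $p$ is large, and only finitely many triples are lost.
Thus \eqref{EQ:digits} differs from $2^{2\beta}F_L(By,\eta)$ by a rational polynomial.
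\end{proof}

By Lemma~\ref{LEM:field}, for any explicit $g$ the series in Lemma~\ref{LEM:series} takes values in $\K$ at those points of its domain that have coordinates in $\K$.

\begin{prop}\label{PROP:exp}
The field $\K$ is closed under $\exp$, under $\sin$, and under $\log$ of positive elements.
It contains every number $\sum_{j\geq1}d_j2^{-j}$ whose digits $d_j\in\{0,1\}$ are computable in time polynomial in $\log j$.
\end{prop}

\begin{proof}
The last claim is the case $m=0$ of Lemma~\ref{LEM:series}.
Let $f(y)$ be $-\log(1-y)$ or $\arctan y$.
Its Taylor coefficients are explicit by Example~\ref{EX:explicit}, so on $(0,\frac1{4B})$ we can write $f(y)=\sum_jc_jF_{L_j}(By,\eta_j)+\Pi(y)$ with at most two terms in the sum.
Hence $y\in\K$ implies $f(y)\in\K$ on this interval.
Conversely, if $f(y)=a\in\K$, then $y$ is part of a solution of
\[
y'-By=0,\qquad v_j-F_{L_j}(y',\eta_j)=0,\qquad\sum_jc_jv_j+\Pi(y)-a=0 .
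\]
The Jacobian determinant is $\pm f'(y)\neq0$, and so $y\in\K$.

Let $a\in\K$ be positive and let $j$ be a large integer.
By the converse just proved, $e^{-a/j}$ and $\tan(a/j)$ lie in $\K$.
Since $\K$ is real closed, so do $e^{\pm a}$ and $\sin a$.
If $a<1$, then $1-a^{1/j}\in\K\cap(0,\frac1{4B})$, and hence $\log a\in\K$.
The case $a>1$ follows by taking inverses.
\end{proof}

For periods, we rely on Ayoub's presentation \cite{Ay1,Ay2}; see \cite{HMS} for the equivalence of the usual definitions of a period.
It states that every period is of the form $\int_{[0,1]^d}f$, where $f$ is holomorphic near the closed unit polydisc and algebraic over $\Q(t_1,\ldots,t_d)$.
For a real period, we may replace $f(t)$ by $\frac12(f(t)+\overline{f(\bar t)})$ and so assume that $f$ is real at real points.

\begin{prop}\label{PROP:periods}
Every real period lies in $\K$.
\end{prop}

\begin{proof}
Let $f$ be as above, and let $P\in\Q[t,u]$ be a non-zero polynomial of least degree in $u$ with $P(t,f(t))=0$.
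Then $\Theta(t)=\partial_uP(t,f(t))$ does not vanish identically.

We first localise.
Let $t^0\in[0,1]^d$.
A vertex of the Newton polyhedron of the Taylor series of $\Theta$ at $t^0$ gives a vector $\lambda$ of positive integers such that $\lambda\cdot\nu$ has a unique minimum on the support of that series.
For large $j$, the corresponding monomial dominates the sum of the others on the torus with centre $t^0$ and radii $2^{-j\lambda_i}$.
So $\Theta$ has no zero on this torus, and $f$ is holomorphic near the closed polydisc that it bounds.
Both properties persist, with the same radii, for all centres near $t^0$.
By compactness, finitely many such vectors of radii suffice for all centres in the cube.
Divide the cube into dyadic subcubes whose side is at most the least of these radii.
For each subcube, move its lower corner to the origin and rescale the torus at that corner to the unit torus.
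It is now enough to prove that $\int_{\Omega}f\in\K$ for a box $\Omega=\prod_i[0,2^{-k_i}]$ with integers $k_i\geq0$, under the additional assumption that $\Theta$ has no zero on the unit torus.

We work with Laurent series with real coefficients and finite norm $\|\cdot\|$.
Both $f$ and $1/\Theta$ are of this kind, as they are holomorphic near the torus.
For a Laurent polynomial $\chi(t)$, a number $\epsilon>0$ and a polynomial $f_0(t)$, all rational, put
\[
\Psi(t,u)=u-\epsilon^{-1}\chi(t)\,P\bigl(t,f_0(t)+\epsilon u\bigr).
\]
With $f$ in place of $f_0$, this would equal $(1-\chi\Theta)u+O(\epsilon)$ in norm.
So, by choosing first $\chi$ close to $1/\Theta$, then $\epsilon$ small, and then $f_0$ close to $f$, we can ensure that $\|\Psi\|<\frac1{4B}$ and $\|f-f_0\|<\epsilon$.
For $t$ on the torus, the number $v(t)=(f(t)-f_0(t))/\epsilon$ is a zero of $u-\Psi(t,u)$ in the unit disc.
By Rouch\'e's theorem it is the only zero, and it is simple.
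Hence
\[
v(t)=\frac1{2\pi i}\oint_{|u|=1}\frac{u\,(1-\partial_u\Psi)}{u-\Psi}\,du=[u^0]\;u\,(1-\partial_u\Psi)\sum_{j\geq0}\Bigl(\frac\Psi u\Bigr)^j ,
\]
where $[u^0]$ denotes the constant term in $u$, and the series converges in norm.

Write $\Psi/u=\sum_{i=1}^m\varepsilon_iy_i\,t^{a_i}u^{b_i}$ with signs $\varepsilon_i$, positive rationals $y_i$, and exponents $a_i\in\Z^d$ and $b_i\in\Z$.
Then $\sum_iy_i<\frac1{4B}$.
Define a linear functional $\mc I$ of norm at most $1$ on Laurent series in $t$ and $u$ by
\[
\mc I(t^au^b)=\prod_{i=1}^d\frac{2^{-k_i(a^{(i)}+1)}}{a^{(i)}+1}
\]
if $b=0$ and all coordinates $a^{(i)}$ of $a$ are non-negative, and by $\mc I(t^au^b)=0$ otherwise.
Since $v$ is a power series, $\int_\Omega v=\mc I(v)$.
Expanding $u(1-\partial_u\Psi)$ into monomials $t^{a_0}u^{b_0}$, we see that this integral is a finite rational combination of sums $\sum_wg(\phi(w))y^w$, where
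\[
g(\nu)=\varepsilon^\nu\,\mc I\bigl(t^{a_0+\sum_i\nu_ia_i}\,u^{b_0+\sum_i\nu_ib_i}\bigr).
\]
These functions are explicit by Example~\ref{EX:explicit}.
So $\int_\Omega v\in\K$ by Lemma~\ref{LEM:series}, and $\int_\Omega f=\int_\Omega f_0+\epsilon\int_\Omega v\in\K$.
\end{proof}

\begin{theorem}\label{THM:H}
The field $\K$ is real closed, is closed under $\exp$, $\log$ and $\sin$, and contains all real periods and all numbers whose $j$th binary digit is computable in time polynomial in $\log j$.
Every non-negative element of $\K$ is the entropy of a topologically mixing primitive RS-subshift.
In particular, $\K\cap[0,\infty)\subseteq\boldsymbol H$.
\end{theorem}

\begin{proof}
The first statement collects Lemma~\ref{LEM:field} and Propositions~\ref{PROP:exp} and~\ref{PROP:periods}.
If $h\in\K$ is non-negative, then $e^h\in\K$, and we apply Theorem~\ref{THM:main} with $\alpha=e^h$.
\end{proof}

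\begin{example}
The set $\boldsymbol H$ contains every positive rational number, the periods $\pi$ and $\zeta(3)$, and the numbers $\log\pi$, $e^\pi$ and $\sin1$.
It contains the Liouville number $\sum_j2^{-j!}$ and, since primality can be tested in polynomial time \cite{AKS}, the number $\sum_{p\text{ prime}}2^{-p}$.
By the Lindemann--Weierstrass theorem, it contains infinitely many algebraically independent numbers.
\end{example}

The question of \cite{GRS} can also be asked about one substitution at a time.
In that form it has no algorithmic answer.

\begin{coro}\label{COR:undecidable}
No algorithm decides whether the entropy of a given primitive random substitution is the logarithm of a Perron number.
This remains true under the promise that $\exp(\htop(X_\vartheta))$ is either equal to $2$ or transcendental.
\end{coro}

\begin{proof}
Given a Turing machine, let $x=\sum_jB^{-j!}$, where the sum is over those $j\geq2$ for which the machine halts within $j$ steps on the empty input.
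Then $x=0$ if the machine never halts, and $x$ is a Liouville number otherwise.
The digits of $x$ are computable within a polynomial time bound that can be written down from the machine.
Using this bound, the proof of Lemma~\ref{LEM:series} produces $L$, $\eta$ and rationals $c$ and $\Pi$ with $x=cF_L(\eta)+\Pi$.
This gives a system with a regular solution that we can approximate, and that has $\alpha=2+x$ and $1/\alpha$ among its coordinates.
By Theorem~\ref{THM:main} and Remark~\ref{REM:effective}, we can compute a primitive random substitution with entropy $\log(2+x)$.
The algorithm in question would therefore solve the halting problem.
\end{proof}

Both $\K$ and $\boldsymbol H$ are countable, and we know of no element of $\boldsymbol H$ that provably lies outside $\K$.

\begin{question}
Is $\boldsymbol H$ the set of non-negative elements of a field?
Does the entropy of the random Fibonacci substitution belong to $\K$?
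\end{question}

Our construction makes essential use of letters that may stay unchanged for arbitrarily many steps.

\begin{question}
Which elements of $\K$ are entropies of primitive random substitutions that are compatible, or of constant length?
\end{question}

\end{document}
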